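\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbf L}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title[On a problem of Kato and Kuzumaki]{On a problem of Kato and Kuzumaki concerning\\ cohomology classes split by closed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato and Kuzumaki asked whether a nonzero Galois cohomology class of degree~$i$ survives at some closed point of every hypersurface of degree~$d$ in~$\PP^n$ with $d^i\leq n$. For $i=1$, Wittenberg proved this over all Hilbertian fields. We show that it fails over suitable Hilbertian fields for every $i\geq2$. For $i=2$, we prove it over all function fields of transcendence degree at least~$2$ over any field of characteristic~$0$, and we show that it can fail in transcendence degree~$1$.
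\end{abstract}

\maketitle

\section{Introduction}

In 1986, Kato and Kuzumaki~\cite{KK} proposed to measure the cohomological dimension of a field by means of hypersurfaces of low degree. Their property~$C_i^q$ requires that, over any finite extension~$k$ of the field, the Milnor group $K_q(k)$ be generated by norms from the closed points of any hypersurface of degree~$d$ in~$\PP^n_k$ with $d^i\leq n$. This article deals with a companion question, \cite[\S5, Problem~1]{KK}, which we take in the following form (cf.~\cite[\S7.1]{W}).

\begin{problem}
Let $k$ be a field admitting no ordering, let $p$ be a prime invertible in~$k$, and let $X\subset\PP^n_k$ be a hypersurface of degree~$d$ with $d^i\leq n$. Is the map
\begin{equation}\label{eq:res}
H^i(k,\Z/p\Z)\longrightarrow\prod_{x\in X\text{ closed}}H^i(k(x),\Z/p\Z)
\end{equation}
injective?
\end{problem}

The problem is dual to~$C_i^q$. By the projection formula, the kernel of~\eqref{eq:res} is orthogonal, under cup product, to all norms from closed points of~$X$. Over a $p$-adic field and for $i=2$, the injectivity of~\eqref{eq:res} for all primes amounts to the existence of a zero-cycle of degree~$1$ on~$X$.

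The expectation that fields of dimension $i+q$ satisfy~$C_i^q$ was disproved by Merkurjev~\cite{M} and by Colliot-Th\'el\`ene and Madore~\cite{CTM}. It has been confirmed in many arithmetic and geometric cases by Wittenberg~\cite{W}, Izquierdo~\cite{I}, and Gambardella and Kartas~\cite{GK}. The problem above makes no assumption on the dimension of~$k$. Wittenberg \cite[Proposition~7.2]{W} answered it affirmatively for $i=1$ over every Hilbertian field, and so over every function field. We determine whether these two statements extend to degree~$2$.

\begin{thm}\label{th:pos}
Let $K$ be a finitely generated extension, of transcendence degree~$\geq2$, of a field of characteristic~$0$. Let $X\subset\PP^n_K$ be defined by forms of positive degrees $d_1,\dots,d_r$ with $\sum d_j^2\leq n$. For every prime~$p$ and every finite $p$-group $B\subset\Br(K)$, there is a closed point $x\in X$ such that $B\to\Br(K(x))$ is injective. In particular, the problem has an affirmative answer over~$K$ for $i=2$.
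\end{thm}

The field of constants and the singularities of~$X$ are arbitrary. The bound on the transcendence degree is optimal.

\begin{thm}\label{th:curve}
For every prime~$p$ and every $n\geq1$, there exist a countable field $k\supset\overline\Q$, an elliptic curve~$E$ over~$k$, a smooth hypersurface $X\subset\PP^n_k$ of degree~$2p$, and a class of order~$p$ in $\Br(k(E))$ that vanishes at every closed point of~$X_{k(E)}$.
\end{thm}

\begin{thm}\label{th:high}
For every $i\geq2$, every prime~$p$ and every $n\geq1$, there exist a Hilbertian field $k\supset\overline\Q$ and a smooth hypersurface $X\subset\PP^n_k$ of degree~$2p$ for which \eqref{eq:res} is not injective.
\end{thm}

Thus the problem has a negative answer in every degree $i\geq2$, and no lower bound on~$n$ in terms of~$d$ repairs it. These results fall short of the main arithmetic questions of \cite[\S7.3]{W}: they do not decide the property~$C_2^0$ for any local field or number field.

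The proof of Theorem~\ref{th:pos} has two steps. In \S\ref{sec:generic} we find a possibly non-closed point of~$X$ at which $B$ survives, using a formal group law of height~$2$ where \cite{W} uses the Euler characteristic. This step follows the method of the degree formulas of Rost and Levine--Morel~\cite{LM}; for the link between height and cohomological degree, see Sechin and Semenov~\cite{SS}. In \S\ref{sec:lef} we specialize to a closed point by hyperplane sections. The last section taken requires the arithmetic form of the Noether--Lefschetz argument, due to Terasoma~\cite{T} and Serre~\cite{S}. The specialization of Brauer classes on the line was studied earlier by Fein, Saltman and Schacher~\cite{FSS}.

Theorems~\ref{th:curve} and~\ref{th:high} are proved in \S\ref{sec:curve} and \S\ref{sec:high}. They use towers of function fields in the manner of~\cite{M}, set up in \S\ref{sec:tower}. The main point is to split a class on a cover of~$E$ without splitting it on~$E$. Some consequences and open questions are gathered in \S\ref{sec:rem}.

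\medskip
\emph{Conventions.} From now on all fields have characteristic~$0$. Varieties are integral. The \emph{index} of a scheme of finite type over a field is the greatest common divisor of the degrees of its closed points. A bar denotes extension of scalars to an algebraic closure. We write $\Br(Y)=H^2_{\text{\'et}}(Y,\mathbf G_m)$, and recall that this group injects into the Brauer group of the function field when $Y$ is a smooth variety.

\section{Brauer classes at non-closed points}\label{sec:generic}

\begin{prop}\label{prop:generic}
Let $k$ be a field and $p$ a prime. Let $X\subset\PP^n_k$ be defined by forms of positive degrees $d_1,\dots,d_r$ with $\sum d_j^2\leq n$. There is a point $x\in X$, not necessarily closed, such that $\Br(k)[p]\to\Br(k(x))$ is injective.
\end{prop}

We use the following properties of algebraic cobordism~$\Omega_*$, all from~\cite{LM}.
\begin{enumerate}
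\item The ring $\Omega_*(k)$ is the Lazard ring~$\LL$. The class in~$\LL$ of a smooth projective $k$-scheme is unchanged by extension of scalars.
\item One has $\Omega^*(\PP^n_k)=\LL[h]/(h^{n+1})$, where $h=c_1(\sO(1))$. Moreover $c_1(\sO(d))=[d](h)$, where $[d]$ is multiplication by~$d$ in the universal formal group law.
\item A class on~$\PP^n_k$ that vanishes on $\PP^n_k\setminus X$ comes from $\Omega_*(X)$.
\item Let $Y$ be a projective $k$-scheme. Choose a projective resolution $\widetilde Z\to Z$ of each closed subvariety $Z\subset Y$. The classes $[\widetilde Z\to Y]$ generate the $\LL$-module $\Omega_*(Y)$ \cite[Theorem~4.4.7]{LM}.
\end{enumerate}
For $Y$ projective, let $I(Y)\subset\LL$ be the image of $\Omega_*(Y)$. Let $\varphi:\LL\to\F_p[v]$ be the graded ring homomorphism classifying the Honda formal group law of height~$2$. Here $v$ has degree $p^2-1$, and $[p](h)=vh^{p^2}$ for this law.

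\begin{lem}\label{lem:phi}
Let $Y$ be a projective $k$-scheme. If a class $\alpha\in\Br(k)$ of order~$p$ vanishes at every point of~$Y$, then $\varphi(I(Y))=0$.
\end{lem}

\begin{proof}
Extending scalars can only enlarge $I(Y)$. Over the fixed field of a $p$-Sylow subgroup of the absolute Galois group, $\alpha$ is nonzero and is split by a finite tower of extensions of degree~$p$. Replacing $k$ by the last field of this tower over which $\alpha\neq0$, we may assume that $\alpha$ is the class of a Severi--Brauer variety~$S$ of dimension $p-1$ and index~$p$.

Every closed subvariety of~$Y$ has a rational map to~$S$, hence a resolution that maps to~$S$. By~(4), $I(Y)\subset I(S)$. By~(4) again, $I(S)$ is generated by integers divisible by~$p$ and by homogeneous elements of degrees between $1$ and $p-1$. The map $\varphi$ kills them all, since $p-1<p^2-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
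Let $q_j$ be the largest power of~$p$ dividing~$d_j$, and put $e=\sum q_j^2\leq n$. The bundle $\bigoplus\sO(d_j)$ has a nowhere vanishing section outside~$X$, so its top Chern class vanishes there. By~(3), the class
\[
c=h^{n-e}\prod_{j=1}^r[d_j](h)
\]
comes from $\Omega_*(X)$. After applying~$\varphi$, the series $[d_j](h)$ has order exactly~$q_j^2$. Hence $c$ becomes $ah^n$ with $a\in\F_p[v]$ nonzero. As $h^n$ is the class of a rational point, pushing forward to $\Spec(k)$ gives $\varphi(I(X))\neq0$.

By~(4), some closed subvariety $Z\subset X$ has a resolution with $\varphi([\widetilde Z])\neq0$. A class of order~$p$ in $\Br(k)$ that vanishes in $\Br(k(Z))$ would vanish in $\Br(\widetilde Z)$, and so at every point of~$\widetilde Z$. Lemma~\ref{lem:phi} excludes this. We take for~$x$ the generic point of~$Z$.
\end{proof}

\section{Function fields in at least two variables}\label{sec:lef}

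A Brauer class may be split by an algebraic extension of the constants. The hyperplane sections we use must therefore be defined over the given ground field.

\begin{prop}\label{prop:lef}
Let $Y$ be a smooth, projective, geometrically integral variety of dimension~$\geq3$ over a field~$k$. Let $U\subset Y$ be a dense open subset and $B\subset\Br(U)$ a finite subgroup. There is a smooth, geometrically integral, ample divisor $H\subset Y$ meeting~$U$ such that $B\to\Br(k(H))$ is injective.
\end{prop}

\begin{proof}
Fix a very ample linear system on~$Y$. If $\dim Y=3$, take it large enough that its smooth members~$H$ satisfy $h^{2,0}(H)>h^{2,0}(Y)$. This is possible because $h^0(K_H)\geq h^0(K_Y+H)-h^0(K_Y)$.

\begin{lem}\label{lem:ram}
The linear system has a dense open subset~$T$, parametrizing smooth divisors that meet~$U$, such that for $H\in T(k)$ no element of $B\setminus\Br(Y)$ vanishes in $\Br(k(H))$.
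\end{lem}

\begin{proof}
It suffices to treat one class $\beta\in B\setminus\Br(Y)$. By purity, $\beta$ has a nonzero residue along some prime divisor of~$Y$. Choose a smooth dense open subset~$D$ of this divisor, disjoint from the other components of $Y\setminus U$, over which the residue is given by a connected cyclic \'etale cover $D'\to D$ of degree~$>1$.

The components of~$\overline{D'}$ have dimension~$\geq2$. By Bertini's theorem \cite[Th\'eor\`eme~6.3]{J}, a general~$H$ is transverse to~$D$ and has irreducible preimage in each of them. The Galois group permutes these components transitively, so $D'\times_YH$ is irreducible. Residues commute with transverse restriction (cf.~\cite[\S3.7]{CTS}). The restriction of~$\beta$ to $U\cap H$ therefore has a nonzero residue along $D\cap H$.
\end{proof}

\begin{lem}\label{lem:NL}
There exists $H\in T(k)$ such that $\Pic(\overline Y)\to\Pic(\overline H)$ is an isomorphism.
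\end{lem}

\begin{proof}
If $\dim Y\geq4$, any~$H$ will do, by the Grothendieck--Lefschetz theorem. Suppose that $\dim Y=3$. Choose a Lefschetz pencil meeting~$T$, and a finitely generated subfield $k_1\subset k$ over which $Y$, the linear system, $T$ and the pencil are defined. Let $T_1\subset\PP^1_{k_1}$ be the intersection of the pencil with~$T$. Embed $k_1$ in~$\CC$. Since Picard schemes commute with extension of scalars, it is enough to find $t\in T_1(k_1)$ such that $\Pic(Y_\CC)\to\Pic(H_{t,\CC})$ is an isomorphism.

Fix a prime~$\ell$, and let $\Pi$ be the image of the arithmetic fundamental group of~$T_1$ acting on the cohomology group $H^2(-,\Q_\ell(1))$ of a geometric fibre. This is a compact $\ell$-adic Lie group, so its Frattini subgroup is open. As $k_1$ is Hilbertian, there is a point $t\in T_1(k_1)$ for which the induced map $\Gal(\bar k_1/k_1)\to\Pi$ is onto \cite[\S10.6]{S}. Put $H=H_t$. Each divisor class on~$\overline H$ is fixed by an open subgroup of the Galois group, so its cohomology class is fixed by an open subgroup of~$\Pi$. Consequently, divisor classes in $H^2(H(\CC),\Q)$ have finite orbits under $\pi_1(T_1(\CC),t)$.

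Write $H^2(H(\CC),\Q)=H^2(Y(\CC),\Q)\oplus V$, where $V$ is the vanishing cohomology. By Picard--Lefschetz theory, $V$ is spanned by classes of self-intersection~$-2$, and the monodromy acts absolutely irreducibly on it (cf.~\cite[\S5]{D}). If some nonzero vector of~$V$ had a finite orbit, all would, and the monodromy group of~$V$ would be finite. The intersection form on~$V$ would then be proportional to an invariant positive definite form, and so would be negative definite. This is impossible, as $V_\CC$ contains a nonzero class of type $(2,0)$.

All divisor classes on~$H_\CC$ thus lie in $H^2(Y(\CC),\Q)$. By the Lefschetz hyperplane theorem, restriction from $Y(\CC)$ to $H(\CC)$ is bijective on $H^1(-,\Z)$, and is injective with torsion-free cokernel on $H^2(-,\Z)$. Each divisor class on~$H_\CC$ is therefore the restriction of a unique integral class on~$Y(\CC)$, necessarily of type $(1,1)$. The exponential sequence now yields the lemma.
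\end{proof}

Take $H$ as in Lemma~\ref{lem:NL}. The group $\Pic(Y)$ is the kernel of the natural map $\Pic(\overline Y)^{\Gal(\bar k/k)}\to\Br(k)$, and likewise for~$H$. Hence $\Pic(Y)\to\Pic(H)$ is an isomorphism.

Let $\beta\in B$ vanish in $\Br(k(H))$. By Lemma~\ref{lem:ram}, it belongs to $\Br(Y)$, and it then vanishes in $\Br(H)$. Lift it to a class $b\in H^2(Y,\mu_N)$ for some~$N$. The restriction $b|_H$ is the Chern class of a line bundle, and this line bundle extends to~$Y$. Changing the lift, we may assume that $b|_H=0$. Then $b$ comes from $H^2(Y,j_!\mu_N)$, where $j$ is the inclusion of $Y\setminus H$. As $Y\setminus H$ is smooth and affine of dimension~$\geq3$, one has $H^a_c(\overline Y\setminus\overline H,\mu_N)=0$ for $a\leq2$. The Hochschild--Serre spectral sequence gives $H^2(Y,j_!\mu_N)=0$. Thus $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pos}]
By Proposition~\ref{prop:generic}, there are points $x\in X$ such that $B\to\Br(K(x))$ is injective. Choose one for which the transcendence degree of $K(x)/K$ is least, and suppose that it is positive.

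Let $k_0$ be the given field of constants of~$K$, and let $k$ be its algebraic closure in~$K(x)$. Choose a projective $k_0$-variety~$V$ with function field~$K$, and a smooth projective $k$-variety~$Y$ with function field~$K(x)$, such that $K\subset K(x)$ comes from a morphism $Y\to V$. Then $Y$ is geometrically integral over~$k$, and $\dim Y>\dim V\geq2$. Choose a smooth dense open subset $V^0\subset V$ with $B\subset\Br(V^0)$. Choose a dense open subset $U\subset Y$ above~$V^0$ such that $x$ extends to a $K$-morphism from the generic fibre~$U_K$ to~$X$.

Apply Proposition~\ref{prop:lef} to $B\subset\Br(U)$. The divisor~$H$ is ample and the fibres of $Y\to V$ have positive dimension, so $H$ dominates~$V$. Its generic point lies in~$U_K$ and maps to a point $x'\in X$ with $K\subset K(x')\subset k(H)$. The group $B$ injects into $\Br(K(x'))$, contradicting the choice of~$x$. Hence $x$ is closed.

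For the last assertion, put $K'=K(\mu_p)$. The group $H^2(K,\Z/p\Z)$ injects into $H^2(K',\Z/p\Z)\simeq\Br(K')[p]$, and we apply the first assertion to~$X_{K'}$.
\end{proof}

\section{Towers inside a Laurent series field}\label{sec:tower}

Both counterexamples will be subfields of a field of the form $\Lambda=F((u))$. Fix a countable subfield $k_1\subset\Lambda$, a geometrically integral $k_1$-variety~$V$, a projective $k_1$-scheme~$X$ and a nonzero class $\alpha\in H^i(k_1(V),\Z/p\Z)$. Call a countable field $k_1\subset k\subset\Lambda$ \emph{admissible} if $\alpha$ is nonzero over~$k(V)$.

\begin{prop}\label{prop:tower}
Suppose that for every admissible~$k$ and every closed point of~$X_{k(V)}$, with residue field~$M$, there is a smooth geometrically integral $k$-variety~$W$ such that
\begin{enumerate}
\item[(a)] $W(\Lambda)\neq\varnothing$;
\item[(b)] $\alpha$ vanishes over the function field of~$W_M$;
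\item[(c)] $\alpha$ does not vanish over $k(W)(V)$.
\end{enumerate}
Then there is a chain $k_1\subset k_2\subset\cdots$ of finitely generated regular extensions whose union~$k$ is admissible and such that $\alpha$ vanishes at every closed point of~$X_{k(V)}$.
\end{prop}

\begin{proof}
Condition (a) implies that $k(W)$ embeds in~$\Lambda$ over~$k$. Indeed, some open subset of~$W$ has a $\Lambda$-point and an \'etale $k$-morphism to~$\mathbf A^m_k$. By the implicit function theorem, the images of its $\Lambda$-points fill a nonempty open subset of~$\Lambda^m$. Since $k$ is countable and balls in~$\Lambda$ are not, this subset contains a point whose coordinates are algebraically independent over~$k$. A point of $W(\Lambda)$ above it gives the embedding. The image is admissible by~(c).

Now define $k_{j+1}=k_j(W_j)$ inductively, where $W_j$ is associated with a closed point of~$X_{k_j(V)}$. Each of these schemes has countably many closed points. As the extensions are regular, each such point has a unique point above it at every later stage. A diagonal enumeration ensures that all of them are treated eventually.

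The union $k$ is admissible, since Galois cohomology commutes with filtered unions of fields. Every closed point of~$X_{k(V)}$ lies above a closed point of some~$X_{k_j(V)}$, so $\alpha$ vanishes there by~(b).
\end{proof}

\section{A counterexample over the function field of a curve}\label{sec:curve}

We prove a statement in which only the index of~$X$ matters.

\begin{thm}\label{th:index}
Let $k_0\supset\overline\Q$ be a countable field, $p$ a prime, and $X$ a projective $k_0$-scheme whose index is divisible by~$2p$. Let $E$ be an elliptic curve over~$\overline\Q$ with $\mathrm{End}(E)=\Z$. There exist a countable extension $k/k_0$ and a class of order~$p$ in $\Br(k(E))$ that vanishes at every closed point of~$X_{k(E)}$.
\end{thm}

Theorem~\ref{th:curve} follows on taking $k_0=\overline\Q(t_0,\dots,t_n)$ and, for~$X$, the hypersurface $\sum t_jx_j^{2p}=0$. At a point of~$X$ over a finite extension of $\overline\Q((t_0))\cdots((t_n))$, two nonzero terms of this sum have the same valuation. The valuation of some $t_j/t_l$ with $j\neq l$ thus becomes divisible by~$2p$, so $2p$ divides the degree of the extension. Hence $2p$ divides the index of~$X$.

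\begin{proof}[Proof of Theorem~\ref{th:index}]
Put $\Lambda=k_0((u))$ and $k_1=k_0(u^p)$. By specialization of closed points, $X_\Lambda$ has the same index as~$X$. So $2p$ divides the index of~$X_k$ whenever $k_1\subset k\subset\Lambda$.

Choose a generator $\sigma$ of $\Gal(k_0(u)/k_1)$ and a point $\tau\in E(\overline\Q)$ of order~$p$. The cocycle $\sigma\mapsto\tau$ defines a torsor~$P$ under~$E_{k_1}$. It has a point over $k_0(u)$, and hence over~$\Lambda$. It has no point over~$k_1$, because $\sigma$ acts trivially on $E(k_0(u))=E(k_0)$.

Identify $E_{k_1}$ with $\Pic^0_{P/k_1}$. For every $k_1$-scheme~$T$, the Leray spectral sequence gives a functorial exact sequence
\begin{equation}\label{eq:pic}
\Pic(T\times P)\longrightarrow\Pic_{P/k_1}(T)\longrightarrow\Br(T).
\end{equation}
Let $\alpha\in\Br(E_{k_1})$ be the image of the inclusion $E_{k_1}\to\Pic_{P/k_1}$. This is the classical obstruction to the existence of a Poincar\'e bundle on $E\times P$. For any extension $k/k_1$,
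\begin{equation}\label{eq:crit}
\alpha=0\text{ in }\Br(k(E))\quad\Longleftrightarrow\quad P(k)\neq\varnothing.
\end{equation}
Indeed, a Poincar\'e bundle exists if $P(k)\neq\varnothing$. Conversely, such a bundle defines an isomorphism of~$P_k$ onto a component of $\Pic_{E/k}$, and each component has a rational point. Since $[k_0(u):k_1]=p$, it follows that $\alpha$ has order~$p$.

We apply Proposition~\ref{prop:tower} with $V=E_{k_1}$, identifying $\mu_p$ with~$\Z/p\Z$. Fix an admissible field~$k$, so that $P(k)=\varnothing$, and view $E$, $P$ and $X$ over~$k$. The residue field of a closed point of~$X_{k(E)}$ is the function field of a smooth projective connected curve~$C$ over~$k$, which need not be geometrically connected. This curve comes with a finite morphism $f:C\to E$ and a morphism $C\to X$. In particular,
\begin{equation}\label{eq:div}
\text{every zero-cycle on $C$ has degree over $k$ divisible by $2p$.}
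\end{equation}
Let $A=\Pic^0_{C/k}$, and let $f^*:E\to A$ be the pull-back map.

\begin{lem}\label{lem:retract}
For every $k$-homomorphism $v:A\to E$, the integer $v\circ f^*\in\mathrm{End}(E)=\Z$ is divisible by~$p$.
\end{lem}

\begin{proof}
Put $L=H^0(C,\sO_C)$. Regard $C$ as a geometrically connected curve over~$L$, with Jacobian~$J$, and $f$ as an $L$-morphism to~$E_L$. Then $J$ is a direct factor of~$A_L$, and $\overline A$ is the product of the $[L:k]$ conjugates of~$\overline J$. Let $v_1:J\to E_L$ be the restriction of~$v$, and let $\lambda\in\Z$ be the composite of $v_1$ with $f^*:E_L\to J$. The integer in the statement is $[L:k]\lambda$. We may assume that $\lambda\neq0$.

For an $L$-morphism~$g$ from~$C$ to a torsor under~$E_L$, write $g_*:J\to E_L$ and $g^*:E_L\to J$ for the induced homomorphisms. They are dual to each other, and $g_*g^*=\deg(g)$, where constant maps have degree~$0$.

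Let $P'$ be the push-out of the torsor $\Pic^1_{C/L}$ along~$v_1$. The composite $g:C\to\Pic^1_{C/L}\to P'$ satisfies $g_*=v_1$, and so is nonconstant. The rule $y\mapsto f_*g^*[y]$ defines an $L$-morphism from~$P'$ to a component of $\Pic_{E_L/L}$, which we identify with~$E_L$. Its linear part is $f_*g^*$, the dual of $g_*f^*=\lambda$, and thus equals~$\lambda$. Composing with~$g$, we obtain an $L$-morphism $h:C\to E_L$ with $h_*=\lambda v_1$. Therefore
\[
\deg(h+f)-\deg(h)-\deg(f)=h_*f^*+f_*h^*=2\lambda^2.
\]
Applying \eqref{eq:div} to the fibres above~$0$, we see that $[L:k]$ times each term on the left is divisible by~$2p$. Hence $p$ divides $[L:k]\lambda^2$, and so divides $[L:k]\lambda$.
\end{proof}

Put $Y=C\times_kP$. Choose a Poincar\'e bundle~$\sP$ on $\overline E\times\overline P$ whose restrictions $\sP_y$ to the curves $\overline E\times\{y\}$ have degree~$0$. It is unique up to pull-backs from $\Pic^0(\overline E)$. The set of classes
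\[
(f\times1)^*\sP\otimes\mathrm{pr}_C^*N,\qquad N\in A(\bar k),
\]
is therefore stable under the Galois group. It defines a closed subvariety $Q\subset\Pic_{Y/k}$, which is a torsor under~$A$.

\begin{lem}\label{lem:Q}
The curve $P$ has no point over~$k(Q)$.
\end{lem}

\begin{proof}
For $y\in P(\bar k)$, let $\iota(y)$ be the unique class in $Q(\bar k)$ whose restriction to $\overline C\times\{y\}$ is trivial. It is given by $N=f^*\sP_y^{-1}$. This defines a $k$-morphism $\iota:P\to Q$ with linear part~$\pm f^*$.

A point of $P(k(Q))$ would extend to a $k$-morphism $w:Q\to P$, as $Q$ is smooth and $P$ is a torsor under an abelian variety. By Lemma~\ref{lem:retract}, the linear part of $w\circ\iota$ would be an integer~$m$ divisible by~$p$. The morphism $P\to E$, $y\mapsto w(\iota(y))-y$, would then have degree $(m-1)^2$, and its fibre above~$0$ would be a zero-cycle of degree prime to~$p$. But $P$ also has a zero-cycle of degree~$p$. Being a curve of genus~$1$ and index~$1$, it would have a $k$-point, contrary to our hypothesis.
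\end{proof}

Choose an ample line bundle~$\mathscr M$ on~$Y$ such that, for every $q\in Q(\bar k)$, the bundle $q\otimes\mathscr M$ is globally generated and has no higher cohomology. Let $W$ be the $k$-scheme of effective Cartier divisors on~$Y$ whose class lies in $Q+[\mathscr M]$. Over~$\bar k$, the natural map $W\to Q$ is a fibre product of projective bundles, one for each component of~$\overline Y$. Thus $W$ is smooth and geometrically integral. We check the conditions of Proposition~\ref{prop:tower}.

(a) As $P(\Lambda)\neq\varnothing$, the bundle~$\sP$ can be chosen over~$\Lambda$. A general section of $(f\times1)^*\sP\otimes\mathscr M$ on~$Y_\Lambda$ then defines a point of $W(\Lambda)$.

(b) The universal divisor, twisted by~$\mathscr M^{-1}$, provides a line bundle on $Y_{k(W)}$ whose class lies in~$Q$. The morphism $C_{k(W)}\to\Pic_{P/k}$ that it induces is~$f$. By~\eqref{eq:pic}, the class $f^*\alpha$ vanishes on $C_{k(W)}$.

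(c) The generic fibre of $W\to Q$ is geometrically integral and geometrically rational, so every rational map from it to~$P$ is constant. Lemma~\ref{lem:Q} now gives $P(k(W))=\varnothing$, and \eqref{eq:crit} applies.

Proposition~\ref{prop:tower} therefore yields the required field.
\end{proof}

\section{Counterexamples in higher degree}\label{sec:high}

\begin{proof}[Proof of Theorem~\ref{th:high}]
Theorem~\ref{th:curve} provides a countable function field $\kappa\supset\overline\Q$, a smooth hypersurface $X\subset\PP^n_\kappa$ of degree~$2p$, and a nonzero class $\beta\in\Br(\kappa)[p]\simeq H^2(\kappa,\Z/p\Z)$ that vanishes at every closed point of~$X$. As $\kappa$ is Hilbertian, this settles the case $i=2$.

For $i\geq3$, put $\Lambda=\kappa((s_3))\cdots((s_i))$, $k_1=\kappa(s_3,\dots,s_i)$ and $V=\Spec(k_1)$, and let
\[
\alpha=\beta\cup(s_3)\cup\dots\cup(s_i)\in H^i(k_1,\Z/p\Z).
\]
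The iterated residue of~$\alpha$ is~$\pm\beta$, so $\alpha$ is nonzero over~$\Lambda$.

Let $\Lambda'/\Lambda$ be a finite extension with $X(\Lambda')\neq\varnothing$. Its residue field~$\kappa'$, for the valuation of rank $i-2$, is finite over~$\kappa$, and $X(\kappa')\neq\varnothing$ by properness. Hence $\kappa'$ splits~$\beta$. By Hensel's lemma $\kappa'$ embeds in~$\Lambda'$ over~$\kappa$, so $\Lambda'$ splits~$\beta$ as well.

Let $S$ be a Severi--Brauer variety of class~$\beta$. Given an admissible field~$k$ and a closed point of~$X_k$ with residue field~$M$, let $W$ be the Weil restriction $R_{M/k}(S_M)$. By the preceding paragraph, $W(\Lambda)=S(M\otimes_k\Lambda)$ is nonempty, which is~(a). The projection $W_M\to S_M$ gives~(b). Condition~(c) holds because (a) implies that $k(W)$ embeds in~$\Lambda$. Proposition~\ref{prop:tower} now gives a field $k=\bigcup k_j$ for which $\alpha$ is a nonzero element of the kernel of~\eqref{eq:res}.

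It remains to see that $k$ is Hilbertian. Each $k_j$ is a function field, hence Hilbertian, and is algebraically closed in~$k$. Any finite set of irreducible polynomials over~$k$ is defined over some~$k_j$. They have simultaneous irreducible specializations over~$k_j$, and these remain irreducible over~$k$.
\end{proof}

\section{Remarks and questions}\label{sec:rem}

\subsection{Algebraic extensions that are $C_2$}
Theorem~\ref{th:pos} can be iterated, since its hypothesis passes to finite extensions.

\begin{cor}\label{cor:C2}
Let $K$ be as in Theorem~\ref{th:pos} and countable. Every finite $p$-subgroup $B\subset\Br(K)$ injects into the Brauer group of an algebraic extension of~$K$ that is a $C_2$ field.
\end{cor}

\begin{proof}
Construct a chain of finite extensions of~$K$ in which $B$ survives, each step giving a nontrivial zero to one form of some degree~$d$ in more than $d^2$ variables. Enumerate these forms diagonally. The union of the chain is~$C_2$.
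\end{proof}

For example, Hamilton's quaternions remain a division algebra over some $C_2$ field algebraic over $\Q(s,t)$. By Theorem~\ref{th:curve}, the corollary is false in transcendence degree~$1$.

\subsection{The bound on the degree}
The condition $d^2\leq n$ in Theorem~\ref{th:pos} cannot be weakened to $d^2\leq n+1$. The reduced norm of a central division algebra of prime degree~$p$ defines a hypersurface of degree~$p$ in $\PP^{p^2-1}$, and every point of this hypersurface splits the algebra.

\subsection{Two questions}
We have not been able to answer the following.
\begin{enumerate}
\item For $i\geq3$, does the problem have an affirmative answer over all function fields of transcendence degree~$\geq i$? The case $i=1$ is due to Wittenberg, and the case $i=2$ is Theorem~\ref{th:pos}. Our method would require an analogue of Proposition~\ref{prop:lef} for unramified cohomology of degree~$i$.
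\item Does the problem have an affirmative answer for $i=2$ over the function field of a curve over a number field? The field of constants in Theorem~\ref{th:curve} comes from an infinite tower, so that construction does not bear on this case.
\end{enumerate}

\end{document}
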